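\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\title{A short proof of Batson's theorem on Nathanson heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a subspace of $\Zp^n$, with $p$ prime. Its \emph{Nathanson height} is the smallest coordinate sum of a nonzero point of $V$, the coordinates being read as integers from $0$ to $p-1$. Batson proved that the height of a subspace of codimension one is either small or close to one of $p, p/2, p/3, \dots$. We give a self-contained proof of about one page, which also yields a sharper statement: if the height is $h$ and $b = \lceil p/h \rceil$, then $0 \leq bh - p \leq (b-1)^2$. This bound is best possible and does not depend on $n$. Its analogue holds for shortest zero sums in every finite abelian group.
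\end{abstract}

\section{Introduction}

Let $p$ be a prime, and write $\Zp = \Z/p\Z$. A point $w \in \Zp^n$ has a unique representative in $\{0,\dots,p-1\}^n$, whose coordinate sum $h_p(w)$ is called the \emph{Nathanson height} of $w$. For a nonzero subspace $V \subseteq \Zp^n$, set
$$h_p(V) = \min \{ h_p(w) \mid w \in V \setminus \{0\} \}.$$

In \cite{NS}, Nathanson and Sullivan introduced this height and found that no line in $\Zp^2$ has height strictly between $(p+1)/2$ and $p$. In \cite{N}, Nathanson found the next gap, and conjectured that all large heights of such lines lie near numbers of the form $p/b$. In \cite{O}, O'Bryant used continued fractions to prove an asymptotic form of the conjecture. In \cite{B}, Batson proved the conjecture itself, as the case $n=2$ of the following theorem.

\begin{theorem}[Batson \cite{B}]\label{mainthm}
Suppose that $p$ is prime, $n \geq 2$, and $V \subset \Zp^n$ is a subspace of codimension one. Then
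$$0 < h_p(V) < 3p^{(n-1)/n} + 1,$$
or there is an integer $b$ with $1 \leq b \leq \lceil p^{1/n} \rceil$ and
$$0 \leq h_p(V) - \frac{p}{b} < b.$$
\end{theorem}

Batson begins by identifying $h_p(V)$ with the coheight of the set $A$ of coefficients of an equation for $V$. Here the \emph{coheight} $h_G^c(A)$ of a nonempty subset $A$ of a finite abelian group $G$ is the least positive number of elements of $A$, repetitions allowed, that add up to $0$. He then dilates $A$ into a short interval by simultaneous approximation, estimates the number of summands needed to represent an integer by the resulting small numbers, and separates cases according to their signs and sizes. (He also invokes Kneser's theorem, but only an elementary consequence of it is needed for Theorem~\ref{mainthm}.) We know of no other earlier proof for general $n$. Similar gaps among the orders of additive bases of cyclic groups were established in \cite{H}, using the structure of sets with small doubling.

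In this paper, we keep Batson's passage to the coheight and replace all the later steps by a direct proof of one inequality.

\begin{theorem}\label{groupthm}
Let $A$ be a nonempty subset of an abelian group $G$ of finite order $N$. Put $h = h_G^c(A)$ and $b = \lceil N/h \rceil$. Then
$$0 \leq bh - N \leq (b-1)^2.$$
\end{theorem}

The idea is to look only at the multiplicities $v_1,\dots,v_n$ with which the elements of $A$ occur in a shortest zero sum. None of them exceeds $N/b$, for otherwise we could multiply the sum by $b$ and discard $N$ equal terms to get a shorter one. So if $h = \sum v_i$ were too far above $N/b$, the product $\prod (1+v_i)$ would exceed $N+1$. For a suitably chosen shortest zero sum, the pigeonhole principle forbids this. That last step is an argument of Gomory \cite{G} from integer programming, which we give in full.

The paper is arranged as follows. In Section 2, we fix notation and record an inequality for products. In Section 3, we prove Theorem~\ref{groupthm}, and in Section 4, we deduce Theorem~\ref{mainthm}. These three sections rely on no cited result. In Section 5, we show that Theorem~\ref{groupthm} is sharp and draw two further consequences. In Section 6, we mention some questions that the method does not answer.

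\section{Notation and a lower bound}

Let $G$ be an abelian group of finite order $N$, and let $A = \{a_1,\dots,a_n\} \subseteq G$, where $n \geq 1$ and the $a_i$ need not be distinct. For $x \in \Z^n$, write $\sigma(x) = x_1a_1 + \dots + x_na_n$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{definition}
A \emph{relation} is a nonzero vector $x \in \Z^n$ with nonnegative coordinates such that $\sigma(x) = 0$. Its \emph{length} is $x_1 + \dots + x_n$.
\end{definition}

Each $Ne_i$ is a relation, and $h_G^c(A)$ is the least length of a relation. We will need the following standard inequality.

\begin{lemma}\label{productlemma}
Let $v_1,\dots,v_n$ be real numbers with sum $h$, and suppose $0 \leq v_i \leq M \leq h$ for all $i$. Then
$$\prod_{i=1}^n (1+v_i) \geq (1+M)(1+h-M).$$
\end{lemma}

\begin{proof}
Take the first index $j$ with $v_1 + \dots + v_j \geq M$. Put $s = v_1 + \dots + v_{j-1}$, $t = v_j$, and $u = h-s-t$, so that $s,t \leq M \leq s+t$. Then
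$$\prod_{i=1}^n (1+v_i) \geq (1+s)(1+t)(1+u) \geq (1+M)(1+s+t-M)(1+u) \geq (1+M)(1+h-M).$$
The outer inequalities use $(1+\alpha)(1+\beta) \geq 1+\alpha+\beta$ for $\alpha,\beta \geq 0$. The middle one is equivalent to $(M-s)(M-t) \geq 0$.
\end{proof}

\section{Coheight and shortest relations}

Throughout this section, $h = h_G^c(A)$, $b = \lceil N/h \rceil$, and $v$ is the lexicographically first relation of length $h$. By the definition of $b$,
\begin{equation}\label{division}
0 \leq bh - N < h.
\end{equation}
We first bound the coordinates of $v$ one at a time.

\begin{lemma}\label{coordinatelemma}
We have $bv_i \leq N$ for all $i$.
\end{lemma}

\begin{proof}
If $bv_i > N$, then $bv - Ne_i$ is a relation of length $bh - N < h$, which is impossible.
\end{proof}

Next we bound them jointly. The following lemma is Gomory's bound for the vertices of a corner polyhedron \cite{G}, adapted to sums that vanish.

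\begin{lemma}\label{boxlemma}
We have $\prod_{i=1}^n (1+v_i) \leq N+1$.
\end{lemma}

\begin{proof}
Let $Q = \{ x \in \Z^n \mid 0 \leq x_i \leq v_i \mbox{ for all } i \} \setminus \{v\}$. Since $|Q| = \prod (1+v_i) - 1$, it is enough to show that $\sigma$ is injective on $Q$. Suppose that $x,y \in Q$ are distinct and $\sigma(x) = \sigma(y)$. The vectors $v-y$ and $v-x$ are nonnegative and nonzero, so $v + (x-y)$ and $v - (x-y)$ are both relations. Their lengths are at least $h$ and add up to $2h$, so both have length $h$. But one of them precedes $v$ lexicographically, contrary to the choice of $v$.
\end{proof}

Together with Lemma~\ref{productlemma}, these two bounds give the theorem.

\begin{proof}[Proof of Theorem \ref{groupthm}]
The lower bound is part of \eqref{division}. The upper bound can be rewritten as
$$b(h-b+2) \leq N+1.$$
Suppose it fails. Lemma~\ref{coordinatelemma} then gives $bv_i \leq N < b(h-b+2)$, so $v_i \leq h-b+1$ for all $i$. By Lemma~\ref{productlemma} with $M = h-b+1$,
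$$\prod_{i=1}^n (1+v_i) \geq (h-b+2)\,b > N+1,$$
which contradicts Lemma~\ref{boxlemma}.
\end{proof}

\section{Codimension one}

We now take $G = \Zp$. Let $n \geq 2$, let $V \subset \Zp^n$ be the subspace of codimension one with equation $a_1w_1 + \dots + a_nw_n = 0$, and let $A = \{a_1,\dots,a_n\}$. The next observation is Batson's \cite[Section 3]{B}.

\begin{prop}\label{dualityprop}
We have $h_p(V) = h_G^c(A)$.
\end{prop}

\begin{proof}
There is a nonzero $w \in V$ supported on the first two coordinates. As $h_p(w) + h_p(-w) \leq 2p$, we get $h_p(V) \leq p$. The representatives of the nonzero points of $V$ are exactly the relations with all coordinates less than $p$. Every other relation has length at least $p \geq h_p(V)$, so the least length of a relation is $h_p(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $h = h_p(V) \geq 1$ and $b = \lceil p/h \rceil$. By Proposition~\ref{dualityprop} and Theorem~\ref{groupthm},
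\begin{equation}\label{heightbound}
0 \leq h - \frac{p}{b} \leq \frac{(b-1)^2}{b} < b.
\end{equation}
If $h < p^{(n-1)/n}$, the first alternative holds. Otherwise $p/h \leq p^{1/n}$, so $1 \leq b \leq \lceil p^{1/n} \rceil$ and the second alternative holds.
\end{proof}

\begin{remark}
The proof shows that $3p^{(n-1)/n}+1$ can be replaced by $p^{(n-1)/n}$ in Theorem~\ref{mainthm}.
\end{remark}

\section{Sharpness and further consequences}

The quantity $(p+(b-1)^2)/b$ already appears in \cite[Lemma 3]{NS}, as an upper bound for the height of the particular line spanned by $(1,-b)$. Nathanson \cite[Lemma 4]{N} computed the height of that line exactly for $p > (b-1)^2$. The same example shows that $(b-1)^2$ cannot be lowered in Theorem~\ref{groupthm}.

\begin{prop}\label{sharpprop}
Let $b \geq 2$, and let $N > b^3$ satisfy $N \equiv -1 \pmod b$. Then the coheight $h$ of $\{1,b\} \subset \Z/N\Z$ satisfies $bh - N = (b-1)^2$ and $\lceil N/h \rceil = b$.
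\end{prop}

\begin{proof}
A relation $(x,y)$ has $x + by = kN$ for some $k \geq 1$, and then $b(x+y) = kN + (b-1)x$. If $k = 1$, the least possible $x$ is $b-1$, which gives $b(x+y) = N + (b-1)^2$. If $k \geq 2$, then $b(x+y) \geq 2N > N + (b-1)^2$. Hence $bh - N = (b-1)^2$. Since $h \geq N/b > b^2$, we have $0 \leq bh - N < h$, so $\lceil N/h \rceil = b$.
\end{proof}

Let $B = \{0\} \cup \{1/b \mid b \in \Z^+\}$, and let $S_{p,n}$ be the set of ratios $h_p(V)/p$ as $V$ runs over the subspaces of $\Zp^n$ of codimension one. In \cite[Theorem 4.5]{B}, Batson bounded the Hausdorff distance between these sets by $O(p^{-1/n})$. Because \eqref{heightbound} does not involve $n$, we obtain a uniform rate.

\begin{corollary}
For every prime $p$ and every $n \geq 2$, each point of either $S_{p,n}$ or $B$ lies within $p^{-1/2}$ of a point of the other set.
\end{corollary}

\begin{proof}
Let $h/p \in S_{p,n}$ and $b = \lceil p/h \rceil$. If $b - 1 \leq \sqrt{p}$, then \eqref{heightbound} gives $0 \leq h/p - 1/b \leq (b-1)/p \leq p^{-1/2}$. Otherwise $0 < h/p < 1/(b-1) < p^{-1/2}$.

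In the other direction, let $1 \leq b \leq \sqrt{p}$, and let $V$ have coefficients $(1,b,\dots,b)$. A sum of ones and $b$'s needs at least $p/b$ terms to reach a positive multiple of $p$, and division with remainder writes $p$ as such a sum with fewer than $p/b + b$ terms. Thus $0 \leq h_p(V)/p - 1/b < b/p \leq p^{-1/2}$. The remaining points of $B$ lie in $[0,p^{-1/2}]$. This interval contains $1/p$, which belongs to $S_{p,n}$ because a coordinate hyperplane has height $1$.
\end{proof}

In \cite[Section 7]{B}, Batson conjectured that his result on coheights in $\Zp$ \cite[Theorem 4.3]{B} has an analogue for all cyclic groups. In fact it holds unchanged in all finite abelian groups. That result includes the extra condition $b \geq |A|$, for which we use a theorem of Shepherdson \cite{S} (see also \cite{Ha}): if $G$ is a finite abelian group and $\emptyset \neq A \subseteq G \setminus \{0\}$, then $h_G^c(A) \leq \lceil |G|/|A| \rceil$.

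\begin{corollary}
Let $G$ be an abelian group of finite order $N$, and let $A \subseteq G$ have exactly $n \geq 1$ elements. Then $0 < h_G^c(A) < 3N^{(n-1)/n} + 1$, or $0 \leq h_G^c(A) - N/b < b$ for some integer $b$ with $n \leq b \leq \lceil N^{1/n} \rceil$.
\end{corollary}

\begin{proof}
Suppose $h = h_G^c(A) \geq 3N^{(n-1)/n} + 1$, and let $b = \lceil N/h \rceil \leq \lceil N^{1/n} \rceil$. Theorem~\ref{groupthm} gives $0 \leq h - N/b < b$. Since $N \geq n$ and $n^{1/n} \leq 3$, we have $h > n$, and in particular $0 \notin A$. Shepherdson's theorem now gives $N > n(h-1) > (n-1)h$, so $b \geq n$.
\end{proof}

\section{Conclusion and open problems}

The gaps in the range of the Nathanson height in codimension one come from two constraints on a single shortest relation, namely $bv_i \leq p$ and $\prod(1+v_i) \leq p+1$. Batson's longer method also treats the \emph{width} of a subset $A$ of $\Zp$, the least $k$ such that every element of the group is a nonempty sum of at most $k$ elements of $A$. We have not treated the width, nor the part of his conjecture on cyclic groups that concerns it, and it would be interesting to have an equally short argument there. Theorem~\ref{groupthm} also does not address his conjecture on subspaces of codimension $m \geq 2$, since in $\Zp^m$ every coheight is at most $p$ and the inequality follows at once from \eqref{division}.

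\end{document}
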